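\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage[hmargin=2.9cm,vmargin=2.9cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\FZ}{\F\langle Z\rangle}
\newcommand{\flog}{\lfloor\log t\rfloor}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}

\title{Matrices of Logarithmic Dimension Test\\ Sums of Noncommutative Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a nonzero noncommutative polynomial which is a sum of $t$
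products of homogeneous linear forms, of any degree, does not vanish on
matrices of dimension $\flog+1$. This bound was known for sums of $t$
monomials \cite{AMR16}. For products of linear forms the known dimension
was linear in $t$ \cite{AJMR19}. Dimension $O(d\log t)$ suffices when the
factors are arbitrary homogeneous polynomials of degree at most $d$, and
dimension $(2\log t+2)^{\Delta}$ suffices for $+$-regular circuits of size
$t$ with $\Delta$ layers of sums. For fixed $\Delta$ and polynomial $d$,
these classes therefore have randomized polynomial-time black-box identity
tests even when both the degree and the number of summands are exponential.

The proofs rest on a rank theorem: every nonzero homogeneous identity of
$k\times k$ matrices has a set of $k$ positions whose partial coefficient
matrix has rank at least $2^k$. Bogdanov and Wee \cite{BW05} conjectured an
exponential lower bound for all branching programs that compute matrix
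identities. We obtain exponential or stretched-exponential bounds for the
classes above. We do not settle their conjecture, nor identity testing for
general circuits.
\end{abstract}

\section{Introduction}

Let $\FZ$ be the ring of polynomials over a field $\F$ in the noncommuting
variables $Z=\{z_1,\ldots,z_n\}$. In the black-box identity testing problem
we may evaluate an unknown $f\in\FZ$ on square matrices over $\F$ or an
extension of $\F$, and we must decide whether $f=0$. The cost of a randomized
test is governed by the dimension of the matrices.

We call $f$ an \emph{identity for} $\Mat_k$ if it vanishes on $k\times k$
matrices whose entries are distinct commuting indeterminates. Equivalently,
it vanishes on all $k\times k$ matrices over the algebraic closure of $\F$.
The classical result on such identities is the following.

\begin{theorem}[Amitsur and Levitzki \cite{AL50}]\label{thm-al}
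No nonzero polynomial of degree less than $2k$ is an identity for $\Mat_k$.
The standard polynomial
$s_{2k}=\sum_{\sigma\in S_{2k}}\mathrm{sgn}(\sigma)\,
z_{\sigma(1)}\cdots z_{\sigma(2k)}$ is an identity for $\Mat_k$.
\end{theorem}

Bogdanov and Wee \cite{BW05} deduced a randomized polynomial-time test for
circuits of polynomial degree. A circuit of size $s$ can have degree
exponential in $s$, and then Theorem~\ref{thm-al} gives only an exponential
dimension. They also conjectured that an algebraic branching program (ABP)
computing a nonzero identity for $\Mat_k$ must have size exponential in $k$.
A circuit of size $s$ unfolds into an ABP of size $2^{O(s)}$, so the
conjecture would give a randomized polynomial-time test for all circuits.

Thus one wants a dimension that is \emph{logarithmic} in the size of a
formula or ABP. Arvind, Mukhopadhyay and Raja \cite{AMR16} achieved this at
depth two: dimension $\log t+1$ suffices for a sum of $t$ monomials. They
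point out that their result does not cover $(z_1+z_2)^{2^s}$, which has doubly
exponentially many monomials.

Later work treats richer models, with a dimension \emph{polynomial} in the
size. Arvind, Joglekar, Mukhopadhyay and Raja \cite{AJMR19} test sums of $t$
products of linear forms in dimension linear in $t$. Bharadwaj and Raja
\cite{BR24} test $+$-regular circuits of constant depth. Lakhani and Saxena,
in work described in \cite{Lu26}, test homogeneous circuits of constant depth.
The recent deterministic hitting points for formulas and ABPs
\cite{OAI26,BLMSSS26,Lu26} also have dimension polynomial in the size.

Here we obtain the logarithmic bound at homogeneous depth three, and a
polylogarithmic bound for $+$-regular circuits of every fixed depth. The
number of monomials is replaced by the rank of the following matrix, which
Nisan \cite{N91} introduced for the case that $I$ is a prefix.

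\begin{definition}
Let $f\in\FZ$ be homogeneous of degree $D$, and let $I\subseteq[D]$. The rows
of the \emph{partial coefficient matrix} $M_I(f)$ are indexed by the
assignments of letters to the positions in $I$. Its columns are indexed by the
assignments to the other positions. Each entry is the coefficient in $f$ of
the word spelled by its row and its column.
\end{definition}

\section{Main Result}

Logarithms are to base $2$. Our starting point is a property of all matrix
identities.

\begin{theorem}\label{thm-rank}
Let $f\in\FZ$ be nonzero and homogeneous of degree $D$. Suppose that $f$ is an
identity for $\Mat_k$, or only that it vanishes on all upper triangular
$k\times k$ matrices over the algebraic closure of $\F$. Then there is a set
$I\subseteq[D]$ with $|I|=k$ and $\rank M_I(f)\ge 2^k$.
\end{theorem}

A product of linear forms has rank at most one for every $I$. This gives the
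first part of the next theorem.

\begin{theorem}\label{thm-sp}
Let $f=\sum_{i=1}^t\prod_j g_{ij}\in\FZ$ be nonzero, where each $g_{ij}$ is
homogeneous of degree at most $d$.
\begin{enumerate}
\item If $d=1$, then $f$ is not an identity for $\Mat_k$ with $k=\flog+1$.
\item For every $d\ge1$, $f$ is not an identity for $\Mat_k$ with
$k=d\,(2\flog+1)$.
\end{enumerate}
\end{theorem}

There is no restriction on the number of factors, on their circuit size, or on
the number of variables. Different products may break into factors at
different positions.

If all the products break at the same positions, the factors may have any
degree, and the construction can be repeated.

\begin{definition}
The space of homogeneous linear forms is \emph{$t$-layered of depth $0$}. A
space $V\subseteq\FZ$ is \emph{$t$-layered of depth $\Delta\geq 1$} if there
are $t$-layered spaces $V_1,\ldots,V_L$ of depth less than $\Delta$, with
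$L\ge1$ arbitrary, such that $V$ is spanned by at most $t$ products
$g_1g_2\cdots g_L$ with $g_j\in V_j$.
\end{definition}

In a $+$-regular circuit \cite{AJMR19} the sum gates are arranged in layers.
The gates of a layer have the same syntactic degree, and every path from a
variable to the output meets each layer once. Suppose that such a circuit has
size $t$ and $\Delta$ layers. The products feeding a layer span a $t$-layered
space, so the output lies in a $t$-layered space of depth $\Delta$. The
definition also covers formulas of size $t$ and product depth $\Delta$ with a
unique parse tree \cite{LMP19}.

\begin{theorem}\label{thm-layer}
No nonzero element of a $t$-layered space of depth $\Delta$ is an identity for
$\Mat_k$ with $k=(2\flog+2)^{\Delta}$.
\end{theorem}

These theorems give identity tests. Suppose that $f$ has degree at most $D$ and
is not an identity for $\Mat_k$. Then some entry of its generic value is a
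nonzero commutative polynomial of degree at most $D$. Draw all matrix entries
at random from a set of at least $2D$ field elements, extending $\F$ if
necessary. By the Schwartz--Zippel lemma \cite{Sch80,Zip79,DL78}, the value of
$f$ is nonzero with probability at least $1/2$. For a circuit of size $s$ we
have $D\le2^s$, and we obtain the following.

\begin{corollary}\label{cor-pit}
Let a noncommutative circuit of size $s$ be given as a black box.
\begin{enumerate}
\item If its output is a sum of at most $t$ products of homogeneous
polynomials of degree at most $d$, then it can be tested for zero in
randomized time $\poly(s,n,d,\log t)$.
\item If its output lies in a $t$-layered space of depth $\Delta$, then it can
be tested for zero in randomized time $\poly(s,n,(2\log t+2)^{\Delta})$.
\end{enumerate}
Each test makes one query and has one-sided error.
\end{corollary}

The representation of the output need only exist, and the test needs only the
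bounds on the parameters. For example, take an ABP with $s$ edges whose labels
are products of homogeneous polynomials of degree at most $d$, each product
being given by a multiplicative circuit. Its degree and its number of paths
can both be exponential, and its number of monomials doubly exponential. Since
it has at most $2^s$ paths, the first test runs in polynomial time when $d$ is
polynomial.

Read in the other direction, the theorems are lower bounds of the kind
conjectured in \cite{BW05}, valid in every degree and over every field.

\begin{corollary}\label{cor-lb}
Let $f$ be a nonzero identity for $\Mat_k$.
\begin{enumerate}
\item If $f$ is a sum of $t$ products of homogeneous linear forms, then
$t\ge2^k$.
\item If $f$ is a sum of $t$ products of homogeneous polynomials of degree at
most $d$, then $t>2^{(k-d)/(2d)}$.
\item If $f$ is computed by a $+$-regular circuit of size $t$ with $\Delta$
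layers of sums, then $t>2^{k^{1/\Delta}/2-1}$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{thm-rank} is exact for triangular matrices. The polynomial
$(z_1z_2-z_2z_1)^k$ vanishes on upper triangular $k\times k$ matrices and has
$2^k$ monomials. For full matrices the theorem is tight up to a factor of $2$
in the exponent. Indeed, a nonzero row of $M_I(s_{2k})$ depends, up to sign,
only on its set of letters. Hence $\rank M_I(s_{2k})\le4^k$ for every $I$.

In characteristic $2$, inclusion--exclusion gives
\[
s_{2k}=\sum_{\emptyset\ne S\subseteq[2k]}\Bigl(\sum_{i\in S}z_i\Bigr)^{2k}.
\]
In that characteristic the dimension in Theorem~\ref{thm-sp}(1) is therefore
optimal up to a factor of $2$.
\end{remark}

\begin{remark}
The general problem is not solved here. By Nisan's theorem \cite{N91}, the size
of a smallest homogeneous ABP for $f$ is the sum of the ranks of $M_I(f)$ over
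the \emph{prefixes} $I$. The set found in Theorem~\ref{thm-rank} is scattered.
This cannot be avoided with triangular matrices, because all prefix ranks of
$(z_1z_2-z_2z_1)^k$ are at most $2$. Our results also do not cover
inhomogeneous factors, or long factors that break at different positions in
different products. In particular they do not contain the result of Lakhani
and Saxena.
\end{remark}

The plan of the proofs is as follows. We evaluate $f$ from left to right on a
small algebra. Whenever the value is about to become zero, we mark the current
position and start again with fresh variables. An automaton turns $m$ marks
into matrices of dimension proportional to $m+1$. On the other hand, each mark
records a cancellation, and we show that $m$ such cancellations force rank
$2^m$.

We use three simple facts without further comment. Extending $\F$ changes
neither ranks nor the property of being an identity, so we assume that $\F$ is
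algebraically closed. The homogeneous components of an identity are
identities. An identity for $\Mat_k$ is an identity in all smaller dimensions,
as one sees by padding with zeros; the same holds for triangular matrices.

\subsubsection*{Cancellations double the rank}

\begin{definition}
An algebra $Q$ over a field $\K$ is a \emph{twisted polynomial ring} if it has
a basis $\{e_\alpha:\alpha\in\N^N\}$ such that
$e_\alpha e_\beta=c(\alpha,\beta)\,e_{\alpha+\beta}$, where every
$c(\alpha,\beta)\in\K$ is nonzero.
\end{definition}

An ordinary polynomial ring is the case $c=1$. We write an element of
$Q^{\otimes2m}$ as
\[
T=\sum_{\alpha,\beta\in(\N^N)^m}T_{\alpha,\beta}\;
(e_{\alpha_1}\otimes e_{\beta_1})\otimes\cdots\otimes
(e_{\alpha_m}\otimes e_{\beta_m}).
\]
Let $\rank T$ be the rank of the matrix $(T_{\alpha,\beta})$. Let
$\mu_r:Q^{\otimes 2m}\to Q^{\otimes(2m-1)}$ be the linear map that multiplies
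the two factors of the $r$th pair.

\begin{lemma}\label{lem-double}
Let $Q$ be a twisted polynomial ring and let $0\neq T\in Q^{\otimes2m}$. If
$\mu_r(T)=0$ for every $r\in[m]$, then $\rank T\ge2^m$.
\end{lemma}

\begin{proof}
Order $(\N^N)^m=\N^{Nm}$ lexicographically; this order is compatible with
addition. Let $\gamma$ be the largest value of $\alpha+\beta$ with
$T_{\alpha,\beta}\ne0$, and put
\[
\Omega=\{\alpha:\ T_{\alpha,\gamma-\alpha}\ne0\}.
\]
Consider the submatrix $(T_{\alpha,\gamma-\alpha'})_{\alpha,\alpha'\in\Omega}$.
Its diagonal entries are nonzero. If $\alpha>\alpha'$, then
$\alpha+(\gamma-\alpha')>\gamma$, so the entry is zero. The submatrix is thus
triangular, and $\rank T\ge|\Omega|$.

Fix $\alpha\in\Omega$ and $r\in[m]$. Take the basis tensor that has
$e_{\gamma_r}$ in place of the $r$th pair, and
$e_{\alpha_j}\otimes e_{\gamma_j-\alpha_j}$ as its $j$th pair for $j\ne r$. Its
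coefficient in $\mu_r(T)$ is
\[
\sum_{\alpha'}c(\alpha'_r,\gamma_r-\alpha'_r)\,T_{\alpha',\gamma-\alpha'},
\]
where $\alpha'$ ranges over the elements of $\Omega$ that agree with $\alpha$
outside the $r$th component. The sum is zero and every term is nonzero, so
there are at least two terms. Hence, for every $r$, each point of $\Omega$ has
a neighbour in $\Omega$ that differs from it only in the $r$th component.

A nonempty set of $m$-tuples with this property has at least $2^m$ elements.
Indeed, the last component takes at least two values. The tuples with a given
last component have the same property for $m-1$, and induction applies.
\end{proof}

The triangular submatrix in this proof is the leading-diagonal argument of
Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW21}, who used it for lower
bounds on multiples of a fixed polynomial. The count at the end is close in
spirit to low-support rank concentration \cite{ASS13}.

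\subsubsection*{Marking positions}

Fix $d\ge1$ and a nonzero homogeneous $f$ of degree $D\geq1$. For each position
$p\in[D]$ take a vector $x_p=(x_{p,1},\ldots,x_{p,n})$ of commuting variables.
Replacing each word $z_{i_1}\cdots z_{i_D}$ by $x_{1,i_1}\cdots x_{D,i_D}$
turns $f$ into a nonzero commutative polynomial $f_0$.

We use further vectors $y_r$ and $\xi_{r,c}$ of $n$ commuting variables each,
for $r\ge1$ and $c\in\mathbb{Z}/d\mathbb{Z}$. Starting from $a_0=0$, we choose
marks $a_1<a_2<\cdots$ and nonzero polynomials $f_1,f_2,\ldots$ as follows.

Given $a_{r-1}$ and $f_{r-1}$, let $f_{r-1}^{[a]}$ be the result of the
substitution
\[
x_p\mapsto\xi_{r,\,p\bmod d}\qquad(a_{r-1}<p\le a)
\]
in $f_{r-1}$. There are two cases.
\begin{enumerate}
\item If $f_{r-1}^{[D]}\ne0$, stop, and put $m=r-1$ and $P=f_{r-1}^{[D]}$.
\item Otherwise let $a_r$ be the least $a$ with $f_{r-1}^{[a]}=0$. Let $f_r$ be
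$f_{r-1}^{[a_r-1]}$ with $x_{a_r}$ renamed $y_r$. It is nonzero by the choice
of $a_r$.
\end{enumerate}
If $a_r=D$, the next substitution is empty and the process stops. So it always
ends, with $m\ge0$ marks and a nonzero polynomial $P$.

\begin{claim}\label{cl-marks}
For each $r\in[m]$ we have $a_r-a_{r-1}>d$. Moreover, $P$ vanishes under the
substitution $y_r\mapsto\xi_{r,\,a_r\bmod d}$.
\end{claim}

\begin{proof}
On at most $d$ consecutive positions the substitution only renames variables,
so it cannot give zero. This proves the first assertion. The substitution
$y_r\mapsto\xi_{r,\,a_r\bmod d}$ takes $f_r$ to $f_{r-1}^{[a_r]}=0$. It
commutes with the substitutions that lead from $f_r$ to $P$, since those
involve other variables.
\end{proof}

\subsubsection*{NFA construction}

We realize $P$ by a substitution automaton of the kind used in \cite{AMR16},
together with a counter modulo $d$. The states are the pairs $(r,c)$ with
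$1\le r\le m+1$ and $c\in\mathbb{Z}/d\mathbb{Z}$. On reading $z_i$ the
automaton may make either of the moves
\[
(r,c-1)\xrightarrow{\ \xi_{r,c,i}\ }(r,c),
\qquad\qquad
(r,c-1)\xrightarrow{\ y_{r,i}\ }(r+1,c)\quad(r\le m).
\]
Let $A_i$ be the weighted adjacency matrix of the moves on $z_i$. It has
dimension $d(m+1)$. For $d=1$ we omit $c$, and the matrix is upper triangular:
\[
A_i=\begin{pmatrix}
\xi_{1,i}&y_{1,i}&&\\
&\xi_{2,i}&\ddots&\\
&&\ddots&y_{m,i}\\
&&&\xi_{m+1,i}
\end{pmatrix}.
\]

\begin{proposition}\label{prop-nfa}
$f(A_1,\ldots,A_n)\ne0$.
\end{proposition}

\begin{proof}
Consider the entry in row $(1,0)$ and column $(m+1,D\bmod d)$. On a word of
length $D$, a run between these states is determined by the positions
$b_1<\cdots<b_m$ at which it makes a move of the second kind. Put $b_0=0$ and
$b_{m+1}=D+1$. The entry equals $\sum_bP_b$, where $P_b$ is obtained from $f_0$
by the substitutions
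\[
x_{b_r}\mapsto y_r\quad(r\le m),\qquad\qquad
x_p\mapsto\xi_{r,\,p\bmod d}\quad(b_{r-1}<p<b_r).
\]
Every monomial of $P_b$ has total degree $b_r-b_{r-1}-1$ in the variables
$\xi_{r,c,i}$ with first index $r$. These degrees determine $b$, so distinct
$P_b$ have no monomial in common. For $b=(a_1,\ldots,a_m)$ we have
$P_b=P\ne0$.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem~\ref{thm-rank}]
A nonzero constant does not vanish on matrices, so $D\ge1$. Mark positions with
$d=1$. By Proposition~\ref{prop-nfa}, $f$ does not vanish on upper triangular
matrices of dimension $m+1$. Hence $m\ge k$. Let $I=\{a_1,\ldots,a_k\}$.

Let $\K$ be the field of rational functions in all the variables other than
$\xi_1,y_1,\ldots,\xi_k,y_k$. Let $Q$ be the polynomial ring over $\K$ in $n$
variables. Then $P$ is a nonzero element of
\[
\K[\xi_1,y_1,\ldots,\xi_k,y_k]=Q^{\otimes2k}.
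\]
Here $\mu_r$ is the substitution $y_r\mapsto\xi_r$. By Claim~\ref{cl-marks} and
Lemma~\ref{lem-double}, $\rank P\ge2^k$.

Let $\rho=\rank M_I(f)$. Then $f_0$ is a sum of $\rho$ products of a polynomial
in $\{x_p:p\notin I\}$ and a polynomial in $\{x_p:p\in I\}$. In $P$ these
become a polynomial over $\K$ in $\xi_1,\ldots,\xi_k$ and a polynomial in
$y_1,\ldots,y_k$, respectively. Thus $\rho\ge\rank P\ge2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sp}]
Each product is homogeneous, so each homogeneous component of $f$ is a sum of
at most $t$ of the products. We may therefore assume that $f$ is homogeneous of
degree $D\ge1$.

If $d=1$, then $\rank M_I(f)\le t<2^{\flog+1}$ for every $I$. The first part
now follows from Theorem~\ref{thm-rank}.

For the second part, mark positions with period $d$. Let $R$ be the set of odd
numbers in $[m]$. For $r\in R$ put $u_r=\xi_{r,\,a_r\bmod d}$. Let $\K$ be the
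field of rational functions in all the variables other than $u_r$ and $y_r$ for
$r\in R$. Regard $P$ as a polynomial over $\K$ in these $u_r$ and $y_r$. By
Claim~\ref{cl-marks} and Lemma~\ref{lem-double}, its rank with respect to the
partition into $u$-variables and $y$-variables is at least $2^{|R|}$.

\begin{claim}\label{cl-far}
Let $r,r'\in R$. If $x_p$ is replaced by $u_{r'}$ in forming $P$, then
$|p-a_r|\ge d$.
\end{claim}

To prove the claim, note that $a_{r'-1}<p<a_{r'}$ and $p\equiv a_{r'}\pmod d$.
Hence $p\le a_{r'}-d$. If $r'\le r$, this gives $p\le a_r-d$. If $r'>r$, then
$r'\ge r+2$. In that case $p>a_{r+1}>a_r+d$ by Claim~\ref{cl-marks}.

Each factor $g_{ij}$ occupies at most $d$ consecutive positions. By
Claim~\ref{cl-far}, its image under the substitution cannot involve both some
$u_{r'}$ and some $y_r$ with $r,r'\in R$. So each of the $t$ products becomes a
polynomial in the $u$-variables times a polynomial in the $y$-variables, with
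coefficients in $\K$. The rank of $P$ is therefore at most $t$.

We conclude that $\lceil m/2\rceil=|R|\le\flog$. By
Proposition~\ref{prop-nfa}, $f$ is nonzero on matrices of dimension
$d(m+1)\le d(2\flog+1)$.
\end{proof}

\subsubsection*{Generic matrices in place of scalars}

Long factors may vanish on every evaluation by periodic scalars. We evaluate
them on generic matrices instead. Lemma~\ref{lem-double} still applies, because
generic matrices lie in a twisted polynomial ring. This embedding is
classical; compare \cite{Am72}.

\begin{lemma}\label{lem-generic}
Suppose that the characteristic of $\F$ does not divide $k$. There are a
twisted polynomial ring $Q\subseteq\Mat_k(\F[\xi])$ over $\F$ and matrices
$X_1,\ldots,X_n\in Q$, with entries linear in $\xi$, such that the kernel of
the homomorphism $\pi:\FZ\to Q$, $z_i\mapsto X_i$, is the set of identities
for $\Mat_k$.
\end{lemma}

\begin{proof}
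Let $\omega$ be a primitive $k$th root of unity and let
$U=\mathrm{diag}(1,\omega,\ldots,\omega^{k-1})$. Let $W$ be the cyclic shift
matrix with $WU=\omega UW$. The matrices $U^aW^b$ with $0\le a,b<k$ form a
basis of $\Mat_k(\F)$. Indeed, for fixed $b$ they are supported on one cyclic
diagonal, where their entries form an invertible Vandermonde matrix. Put
\[
X_i=\sum_{0\le a,b<k}\xi_{i,a,b}\,U^aW^b .
\]
Up to an invertible linear change of variables, these are matrices of distinct
indeterminates. This gives the statement about the kernel.

For an exponent vector $\alpha=(\alpha_{i,a,b})$ put
\[
u(\alpha)=\sum a\,\alpha_{i,a,b},\qquad
w(\alpha)=\sum b\,\alpha_{i,a,b},\qquad
e_\alpha=\xi^\alpha\,U^{u(\alpha)}W^{w(\alpha)}.
\]
The $e_\alpha$ are linearly independent over $\F$, and
$e_\alpha e_\beta=\omega^{w(\alpha)u(\beta)}e_{\alpha+\beta}$. Their span $Q$
contains every $X_i$.
\end{proof}

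The next proposition is the block version of Proposition~\ref{prop-nfa}. It is
a standard use of block triangular matrices; compare \cite{Lew74}.

\begin{proposition}\label{prop-block}
Let $Q$ and $\pi$ be as in Lemma~\ref{lem-generic}. Let $f=\sum_wc_ww$ be
homogeneous of degree $D_1+\cdots+D_N$, where every $D_r\ge1$. Split each word
as $w=w_1\cdots w_N$ with $|w_r|=D_r$. If
\[
\sum_wc_w\,\pi(w_1)\otimes\cdots\otimes\pi(w_N)\ne0\quad\text{in }Q^{\otimes N},
\]
then $f$ is not an identity for $\Mat_{Nk}$.
\end{proposition}

\begin{proof}
Let $X^{(1)},\ldots,X^{(N)}$ be copies of $(X_1,\ldots,X_n)$ in disjoint sets
of variables. A tensor product of injective linear maps is injective. So the
hypothesis gives indices $p_r,q_r\in[k]$ with
\begin{equation}\label{eq-entry}
\sum_wc_w\prod_{r=1}^N\bigl(w_r(X^{(r)})\bigr)_{p_r,q_r}\ne0 .
\end{equation}
For $r<N$ let $Y_r$ be the matrix unit in position $(q_r,p_{r+1})$. Substitute
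for $z_i$ the $N\times N$ block matrix that has $X_i^{(r)}$ in block $(r,r)$,
has $Y_rX_i^{(r+1)}$ in block $(r,r+1)$, and is zero elsewhere. Block $(1,N)$
of the value of $f$ is
\[
\sum_wc_w\sum_{w=v_1\cdots v_N}
v_1(X^{(1)})\,Y_1\,v_2(X^{(2)})\,Y_2\cdots Y_{N-1}\,v_N(X^{(N)}),
\]
where $v_2,\ldots,v_N$ are nonempty. Take the part that has degree $D_r$ in the
$r$th set of variables for every $r$. Its $(p_1,q_N)$ entry is the left side
of~\eqref{eq-entry}, which is nonzero.
\end{proof}

We can now add one layer of sums and products at the cost of a logarithmic
factor in the dimension.

\begin{lemma}\label{lem-lift}
Suppose that the characteristic of $\F$ does not divide $k$. For $j\in[L]$, let
$V_j$ be a space of homogeneous polynomials of degree $d_j\ge1$ that contains
no nonzero identity for $\Mat_k$. Let
\[
f=\sum_{i=1}^tg_{i1}g_{i2}\cdots g_{iL}\ne0,\qquad g_{ij}\in V_j .
\]
Then $f$ is not an identity for $\Mat_{k'}$ with $k'=(2\flog+1)k$.
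\end{lemma}

\begin{proof}
By homogeneity, multiplication is injective on $V_1\otimes\cdots\otimes V_L$.
So we may regard $f$ as a nonzero element $T_0$ of this space. For an interval
$(a,b]$ of indices, define
\[
\pi_{(a,b]}:V_{a+1}\otimes\cdots\otimes V_b\to Q,\qquad
g_{a+1}\otimes\cdots\otimes g_b\mapsto\pi(g_{a+1}\cdots g_b).
\]
By hypothesis this map is injective when $b=a+1$. We apply such maps to the
indicated tensor factors and leave the other factors unchanged.

Put $a_0=0$, and suppose that we have a nonzero tensor
\[
T_{r-1}\in Q^{\otimes2(r-1)}\otimes V_{a_{r-1}+1}\otimes\cdots\otimes V_L .
\]
There are three cases.
\begin{enumerate}
\item If $a_{r-1}=L$, stop with $m=r-1$ and $T=T_{r-1}$.
\item If $a_{r-1}<L$ and $\pi_{(a_{r-1},L]}T_{r-1}\ne0$, stop with $m=r-1$ and
$T=\pi_{(a_{r-1},L]}T_{r-1}$.
\item Otherwise let $a_r$ be the least $a>a_{r-1}$ with
$\pi_{(a_{r-1},a]}T_{r-1}=0$. By injectivity, $a_r\ge a_{r-1}+2$. Put
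\[
T_r=\bigl(\pi_{(a_{r-1},a_r-1]}\otimes\pi_{(a_r-1,a_r]}\bigr)T_{r-1}.
\]
\end{enumerate}
In the third case $T_r\ne0$. The first of the two maps does not kill $T_{r-1}$,
by the choice of $a_r$, and the second is injective. Since $\pi$ is a
homomorphism, we also have $\mu_r(T_r)=\pi_{(a_{r-1},a_r]}T_{r-1}=0$. Later
steps act on other tensor factors, so $\mu_r(T)=0$ for every $r\in[m]$.

The process ends with a nonzero $T\in Q^{\otimes N}$, where $N$ is $2m$ or
$2m+1$. By Proposition~\ref{prop-block}, $f$ is not an identity for
$\Mat_{Nk}$. It remains to show that $m\le\flog$.

This is clear if $m=0$, so let $m\ge1$. If $N=2m$, put $T'=T$. If $N=2m+1$,
apply to the last factor a linear functional that leaves the tensor nonzero,
and call the result $T'$. In both cases $T'\in Q^{\otimes2m}$ satisfies the
hypotheses of Lemma~\ref{lem-double}, so $\rank T'\ge2^m$. Each of the $t$
products is mapped to a pure tensor, so $\rank T'\le t$.
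\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-layer}]
At least one of the consecutive integers $2\flog+1$ and $2\flog+2$ is not
divisible by the characteristic. Call it $\kappa$. We show by induction that a
$t$-layered space $V$ of depth $\Delta$ contains no nonzero identity for
$\Mat_{\kappa^\Delta}$.

For $\Delta=0$, a nonzero linear form does not vanish on scalars. For
$\Delta\ge1$, let $V_1,\ldots,V_L$ be as in the definition. Each consists of
homogeneous polynomials of a single positive degree. By induction, none
contains a nonzero identity for $\Mat_{\kappa^{\Delta-1}}$. Every element of
$V$ is a sum of at most $t$ products $g_1\cdots g_L$ with $g_j\in V_j$.
Lemma~\ref{lem-lift}, with $k=\kappa^{\Delta-1}$, shows that a nonzero element
of $V$ is not an identity in dimension
$(2\flog+1)\kappa^{\Delta-1}\le\kappa^\Delta$. This proves
Theorem~\ref{thm-layer}.
\end{proof}

\end{document}
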